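\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\Op}{\mathcal Op\,}
\newcommand{\Wp}{W_{\mathrm{pol}}}
\newcommand{\Wc}{W_{\mathrm{cyl}}}
\newcommand{\Cont}{\mathfrak{Cont}}
\newcommand{\cont}{\mathfrak{cont}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\title[Overtwisted contact structures]{A short proof of the existence and classification of overtwisted contact structures}
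\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Borman, Eliashberg and Murphy that overtwisted contact structures satisfy the relative parametric $h$-principle in every dimension. It rests on one embedding statement without parameters: a boundary collar in an overtwisted manifold can be extended to any depth. The only $h$-principle we quote is Gromov's theorem for open manifolds.
\end{abstract}
\maketitle

\section{Introduction}

A hyperplane field $\xi$ on a manifold $M$ of dimension $2n+1\ge3$ is a \emph{contact structure} if its local defining forms satisfy $\alpha\wedge d\alpha^n\ne0$. The forms $d\alpha|_\xi$ then give $\xi$ a conformal symplectic structure. An arbitrary hyperplane field with a conformal symplectic structure is called an \emph{almost contact structure}. We do not assume co-orientability.

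Gromov \cite{Gro69} showed that on open manifolds the two notions are homotopically equivalent. On closed $3$-manifolds existence is due to Martinet and Lutz, and uniqueness fails by Bennequin's theorem; see \cite{Gei}. Eliashberg \cite{Eli89} found that uniqueness holds for overtwisted structures, and Huang \cite{Hua} later reproved this with convex surfaces. Borman, Eliashberg and Murphy \cite{BEM} defined overtwisted discs in all dimensions and proved the two theorems below. Massot \cite{Mas} gives an exposition of their work. The criteria for overtwistedness in \cite{CMP,NP} build on these theorems, and we know of no essentially different proof of them in dimension greater than three.

\begin{theorem}\label{thm:exist}
Let $A\subset M$ be closed. An almost contact structure on $M$ that is genuine near $A$ is homotopic relative to $A$ to a contact structure.
\end{theorem}

A contact manifold is \emph{overtwisted} if it contains an overtwisted disc. We use the discs of \cite{BEM}. They are recalled in Section~\ref{sec:discs}, where we also make explicit one condition that \cite{BEM} imposes only in the course of the proof.

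Suppose that $M\setminus A$ is connected and that $\xi_0$ is an almost contact structure which is genuine near $A$. Write $\cont(M;A,\xi_0)$ for the space of almost contact structures equal to $\xi_0$ near $A$, and $\Cont_\ot(M;A,\xi_0)$ for its subspace of contact structures that are overtwisted on $M\setminus A$. Given an embedding $\phi$ of an overtwisted disc into $M\setminus A$, denote by $\cont_\ot(M;A,\xi_0,\phi)$ and $\Cont_\ot(M;A,\xi_0,\phi)$ the subspaces on which $\phi$ is a contact embedding.

\begin{theorem}\label{thm:main}
The inclusion $\Cont_\ot(M;A,\xi_0)\to\cont(M;A,\xi_0)$ is a bijection on $\pi_0$, and the inclusion
\[
\Cont_\ot(M;A,\xi_0,\phi)\to\cont_\ot(M;A,\xi_0,\phi)
\]
is a weak homotopy equivalence.
\end{theorem}

Together with Gray's theorem this gives the classification.

\begin{corollary}
Each homotopy class of almost contact structures on a closed connected manifold contains exactly one isotopy class of overtwisted contact structures.
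\end{corollary}

Our proof reverses the usual order. The $h$-principle is known to imply that overtwisted manifolds admit many embeddings of codimension zero \cite[Corollary~1.4]{BEM}. We prove one such embedding statement directly: a boundary collar can be made as deep as we wish. Once a hole has a deep collar beneath it, it is filled by linear interpolation. Deep collars also produce an overtwisted ball with standard boundary, and such a ball can be moved around in families as easily as a point.

As a result, every construction involving an overtwisted disc is done once, without parameters. We do not need the shells, saucers and interval models of \cite{BEM}, the domination and disorder results relating them, the fibered versions of these, or families of transverse arcs.

Several ingredients come from \cite{BEM}, and we prove them afresh in the form needed here. The two explicit contactomorphisms of Section~\ref{sec:stretch}, and the idea of stretching the disc through a tube, are from \cite[\S5]{BEM}. The lattice of bump functions in Section~\ref{sec:small} is the equivariant covering of \cite[\S8.1]{BEM}. The double use of Gromov's theorem in Section~\ref{sec:holes} is from \cite[\S7.1]{BEM}. The corrugation that follows it is a simple instance of convex integration \cite{Gro86,EM}.

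\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:basic} fixes the models. In Section~\ref{sec:proof} we state three propositions and deduce the theorems from them. Sections~\ref{sec:stretch} and~\ref{sec:small} construct deep collars, Section~\ref{sec:balls} constructs the overtwisted ball, and Section~\ref{sec:holes} constructs the holes. The logical order is as follows.
\[
\begin{array}{ccccc}
\text{Lemma \ref{lem:stretch}}\ \Rightarrow\ \text{Prop.~\ref{prop:small}}&\Rightarrow&\text{Prop.~\ref{prop:deep}}&\Rightarrow&\text{Prop.~\ref{prop:ball}}\\
&&\Downarrow&&\Downarrow\\
\text{Theorem \ref{thm:gromov}}\ \Rightarrow\ \text{Prop.~\ref{prop:holes}}&\Rightarrow&\multicolumn{3}{c}{\text{Theorem \ref{thm:param}}}
\end{array}
\]

\section{Basic notions}\label{sec:basic}

\subsection{Notation and conventions}

We write $\Op A$ for an unspecified neighbourhood of $A$. Objects given on a closed set are understood to be defined on such a neighbourhood. Families are smooth, and a condition imposed near $A$ holds on a neighbourhood common to the whole family. The manifold $M$ has no boundary, and the parameter space $T$ is a closed ball of any dimension $q\ge0$.

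An almost contact structure is represented by a $1$-form $\alpha$ and a $2$-form $\omega$ with $\alpha\wedge\omega^n\neq0$. Both take values in the line bundle $TM/\xi$, made flat by a metric. In a family over $T$ we identify these bundles, and over a ball we trivialize them. Where the structure is genuine we choose $\omega=d\alpha$, and call the pair \emph{holonomic}.

Points of $\R^{2n-1}=\R\times(\R^2)^{n-1}$ are denoted by $y$, and
\[
\lambda=dz+\sum u_i\,d\varphi_i,\qquad u=\sum u_i,\qquad |y|^2=z^2+u .
\]
Here $u_i$ is the squared radius and $\varphi_i\in S^1=\R/\Z$ is the angle in the $i$-th plane. If $n=1$ then $u=0$. We use the form $\lambda+v\,dt$ on two manifolds:
\[
\Wp=\R^{2n-1}\times\R^2,\qquad \Wc=\R^{2n-1}\times\R\times S^1 .
\]
In the first, $v$ is the squared radius and $t$ is the angle. In the second, $v\in\R$ and $t\in S^1$. The two are identified over $\{v>0\}$.

A contactomorphism $\Theta$ with $\Theta^*\lambda=c\lambda$, $c>0$, lifts to both manifolds by
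\[
\widehat\Theta(y,v,t)=(\Theta(y),c(y)v,t).
\]
The lift takes the graph $\{v=K(y)\}$ to the graph of $\Theta_*K=(cK)\circ\Theta^{-1}$. The dilations, which multiply $z,u_i,v$ by a common constant, embed any compact subset of $\Wp$ into any Darboux chart. We denote by $\BB$ the closed unit ball in $\Wp$.

We use the following elementary facts freely; see \cite{Gei}. They are the theorems of Darboux and Gray, the extension of contact isotopies by cutting off Hamiltonians, the approximation of arcs by transverse arcs, and the neighbourhood theorem for transverse arcs.

\subsection{Overtwisted discs}\label{sec:discs}

Let $z_0\in(-1,1)$ and $\Delta=\{u\le1,\ -1\le z\le z_0\}$. Let $\p'\Delta$ be the part of $\Delta$ where $u=1$ or $z=-1$. A continuous, piecewise smooth function $K(u,z)$ on $\Delta$ is \emph{special} if:
\begin{enumerate}
\item[(i)] $K>0$ on $\p'\Delta$, and $K$ is non-increasing in $z$;
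\item[(ii)] $K=k(u)$ for $z$ near $z_0$, where $k(0)<0$ and $c\,k(u/c)\le k(u)$ for all $c\geq1$;
\item[(iii)] the \emph{cap} $Z=\{u\le1,\ v\le K(u,-1)\}\subset\R^{2n}$ is star-shaped about the origin.
\end{enumerate}
The disc $D_K$ is the union of the \emph{top} $\{v=K(y)\}\subset\Wc$ and the \emph{wall} $\{y\in\p'\Delta,\ v\le K(y)\}\subset\Wp$. It carries the germ of $\ker(\lambda+v\,dt)$.

\begin{definition}
An \emph{overtwisted disc} is a germ $D_K$ with $K$ special and $K<\eps_\ot$. The constant $\eps_\ot>0$ depends only on $n$ and is fixed in Section~\ref{sec:small}.
\end{definition}

\begin{remark}
This is the definition of \cite[\S3.2]{BEM}, with the following two comments. Smallness is expressed there as $K<K_{\rm univ}$, for an unspecified function $K_{\rm univ}$ that may be replaced by any smaller one. So one may take $K_{\rm univ}<\eps_\ot$. Condition (iii) is not listed in that section. It is required of gluing discs in \cite[\S5.1]{BEM}, where the cap is used as a gluing disc. It holds for the standard examples $K=\max(k(u),k(|z|))$, whose caps have constant height. We make no claim about functions that violate (iii).
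\end{remark}

\subsection{Boxes}

Put
\[
B=\{|y|\le6,\ |t|\le\tfrac15\},\qquad C=\{|y|\le\tfrac14,\ |t|\le\tfrac1{10}\}.
\]

\begin{lemma}\label{lem:box}
\textup{(a)} Let $\beta$ be a $1$-form on a $2n$-manifold with $\beta\wedge d\beta^{n-1}\ne0$ at $x$. Some embedding of $B$ centred at $x$ pulls $\beta$ back to a positive multiple of $\lambda$. Every form $\beta'$ sufficiently $C^\infty$-close to $\beta$ is brought to the same shape by a nearby embedding, which depends smoothly on $\beta'$.

\textup{(b)} Let $\alpha$ be a $1$-form in coordinates $(y,t,s)$. Suppose that it is contact on each fibre $\{t,s=\mathrm{const}\}$ and restricts to a positive multiple of $\lambda$ on $\{s=0\}$. Then there is a vector field $V=\p_s+V'$, with $V'$ tangent to the fibres and determined by the $1$-jet of $\alpha$, whose flow from $\{s=0\}$ gives coordinates in which
\[
\alpha=g\,(\lambda+H\,dt),\qquad g>0,\qquad H|_{s=0}=0 .
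\]
\end{lemma}

\begin{proof}
(a) The kernel of $\beta\wedge d\beta^{n-1}$ is a line field in $\ker\beta$ whose flows preserve $\ker\beta$, and $\beta$ is contact on a transversal. Apply Darboux's theorem to the transversal, let $t$ be the flow parameter, and rescale. For $\beta'$, use Gray's theorem on the same transversal.

(b) Require that $\alpha(V)=0$ and that $\iota_Vd\alpha$ vanish on the contact hyperplanes of the fibres. These conditions determine $V'$ uniquely. By Cartan's formula the flow preserves those hyperplanes. In the new coordinates $\alpha(\p_s)=0$, and $\alpha$ is proportional to $\lambda$ on each fibre.
\end{proof}

The form $\lambda+H\,dt$ is contact exactly where $\p_sH\neq0$, and there $v=H$ may replace $s$ as a coordinate. So a hypersurface has a \emph{box chart} at each point where it is transverse to a contact structure. In this chart the structure is $\ker(\lambda+v\,dt)$ and the hypersurface is $\{v=0\}$, over $B$. Changing the signs of $t$ and $v$, we can make either side $\{v<0\}$.

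\subsection{Collars}

Let $X$ be a connected contact manifold with boundary, with a disc $D=D_K$ in its interior. Let $\Sigma\times\R$ carry a contact structure near the region considered below, let $v$ be the last coordinate, and let $f$ be a smooth function on $\Sigma$. Suppose that a neighbourhood of the graph of $f$ in $\{v\le f\}$ is contact embedded in $X$, with the graph going into $\p X$.

A smooth function $h\le f$, equal to $f$ outside a compact set, is \emph{attainable} if the germ of this embedding along the graph extends to a contact embedding
\[
\{h\le v\le f\}\to X\setminus D .
\]
Removing the image of $\{h<v\le f\}$ then leaves a manifold $X_h$. It is diffeomorphic to $X$, hence connected. It contains $D$, and the graph of $h$ lies in its boundary. Two rules are immediate.
\begin{enumerate}
\item[(A1)] If $h$ is attainable and $h\le h'\le f$, then $h'$ is attainable.
\item[(A2)] If $h$ is attainable, and $h'\le h$ is attainable in $X_h$, then $h'$ is attainable in $X$.
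\end{enumerate}

\section{Proof of Theorems \ref{thm:exist} and \ref{thm:main}}\label{sec:proof}

\subsection{Contact structures with holes}

For functions $H,p$ of $(y,t,s)$ with $\p_sH+p>0$, consider the almost contact structure
\[
\eta(H,p)=\big(\lambda+H\,dt,\ \ d(\lambda+H\,dt)+p\,ds\wedge dt\big).
\]
It is genuine where $p=0$, and the admissible pairs $(H,p)$ form a convex set.

A \emph{hole} in a family $\xi^\tau$, $\tau\in T$, consists of a closed ball $T_j\subset\Int T$ and embeddings $e^\tau:B\times[-\eps,1]\to M$, $\tau\in T_j$, that pull $\xi^\tau$ back to $\eta(H^\tau,p^\tau)$. We require that $H^\tau=s$ for $s\le0$, and that $p$ be supported in the interior of $T_j\times C\times[0,1]$.

\begin{proposition}\label{prop:holes}
Let $A\subset M$ be closed, with $M\setminus A$ connected. Let $\xi^\tau$ be almost contact structures that are genuine near $A$ and for $\tau$ near $\p T$. Relative to $A$ and $\p T$, the family is homotopic to one that is genuine outside finitely many holes. The holes lie in the interior of a cube $Q=\Sigma\times[0,1]\subset M\setminus A$, in pairwise disjoint slabs $\Sigma\times I_j$, and the $j$-th hole meets a certain slice $\Sigma\times s_j$ exactly in $e^\tau(B\times0)$.
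\end{proposition}

\subsection{Deep collars and overtwisted balls}

In the next statement $\eps_0>0$ is a constant depending only on $n$, fixed in Section~\ref{sec:stretch}.

\begin{proposition}\label{prop:deep}
Let $X$ be a connected contact manifold with an overtwisted disc in its interior, and let $\|F\|_{C^1(B)}\le\eps_0$. Suppose that a neighbourhood of the graph of $F$ in $\{v\le F\}\subset\Wc$ is contact embedded in $X$, with the graph going into $\p X$. Then every $h\le F$ with $\supp(F-h)\subset\Int C$ is attainable.
\end{proposition}

\begin{proposition}\label{prop:ball}
\textup{(a)} There is an overtwisted contact structure $O$ on $\BB$ that is standard near $\p\BB$.

\textup{(b)} If $U$ is a connected neighbourhood of an overtwisted disc $D$, then every closed contact $(2n+1)$-ball has a contact embedding into $U\setminus D$.
\end{proposition}

To \emph{implant} $O$ along a contact embedding of the standard ball $\BB$ means to replace the structure on its image by $O$.

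\subsection{Filling the holes}

\begin{theorem}\label{thm:param}
Let $A\subset M$ be closed, with $M\setminus A$ connected. Let $\xi^\tau$, $\tau\in T$, be almost contact structures that are genuine near $A$ and for $\tau$ near $\p T$. Suppose that they all agree near a disc $D\subset M\setminus A$, which is overtwisted for them. Then the family is homotopic, relative to $A\cup D$ and $\p T$, to a family of contact structures.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:holes} with $A\cup D$ in place of $A$. Let $U$ be a connected neighbourhood of $D$, disjoint from $A$ and $Q$, on which the structure is genuine and independent of $\tau$. Implant in a standard ball as many disjoint copies of $O$ as there are holes, and embed the result in $U\setminus D$ by Proposition~\ref{prop:ball}(b). We fill the holes one at a time. Each filling uses one copy of $O$ and leaves the remaining copies and holes untouched.

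\emph{Step 1: moving the ball.} Consider the $j$-th hole, and let $X_0=\Op B\times(-\eps,0]$ be its lower part, with the form $\lambda+s\,dt$. Let $i:\BB\to U$ be the copy of $O$ reserved for it. Let $\bar\xi^\tau$ be obtained from $\xi^\tau$ by restoring the standard structure on $i(\BB)$.

For $\tau\in T_j$, join $i(0)$ to $e^\tau(0,0,-\eps/2)$ by a path depending smoothly on $\tau$. To do so, follow a fixed path outside $Q$ to $\p\Sigma\times s_j$, then a straight segment in $\Sigma\times s_j$, then the $s$-line of the hole. These paths can be taken to avoid $A$, $D$, and the remaining copies and holes. The structures $\bar\xi^\tau$ are genuine near them.

A contact vector field can take any prescribed value at a point and can be cut off. Hence there are contact isotopies of $\bar\xi^\tau$, smooth in $\tau$ and supported near the paths, that carry $i(0)$ along them. First shrink $i$ by dilations, and then apply these isotopies. If the ball has been shrunk enough, it ends inside $e^\tau(\Int X_0)$. Finally, contract $T_j$ to a point to make its position in $X_0$ independent of $\tau$. We obtain contact embeddings
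\[
i^\tau_r:\BB\to(M,\bar\xi^\tau),\qquad r\in[0,1],
\]
with $i^\tau_0=i$ and with $(e^\tau)^{-1}\circ i^\tau_1$ independent of $\tau$.

Choose $\theta:T\to[0,1]$ supported in $\Int T_j$ and equal to $1$ on a neighbourhood $T'$ of the projection of $\supp p$. Implanting $O$ in $\bar\xi^\tau$ along $i^\tau_{r\theta(\tau)}$ defines a homotopy of $\xi^\tau$. It keeps genuine structures genuine and is constant for $\tau\notin T_j$. At its end, for all $\tau\in T'$, the lower part of the hole is one fixed overtwisted manifold $X$, namely $X_0$ with $O$ implanted.

\emph{Step 2: deepening the hole.} Put $\bar p=\int_0^1p\,ds$ and choose $L>2\max|\bar p|$. Apply Proposition~\ref{prop:deep} to $X$, with $F=0$ and with $h\le -L$ over the projection of $\supp p$ to $C$. For $\tau\in T'$ this extends the coordinates $(y,t,s)$ from $\{s\ge0\}$ down to $\{s\ge h\}$. In these coordinates the structure is still $\eta(H,p)$, with $H=s$ and $p=0$ for $s\le0$.

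\emph{Step 3: interpolation.} Choose a function $0\le b(s)\le2/L$ supported in $(-L,0)$ with integral $1$, and set
\[
\widetilde H=H+\int_{-L}^s\big(p-\bar p\,b\big)\,ds .
\]
Then $\p_s\widetilde H$ equals $1-\bar pb>0$ for $s\le0$, and $\p_sH+p>0$ for $s\ge0$. The difference $\widetilde H-H$ has compact support in the interior of the extended chart, and it vanishes when $p^\tau\equiv0$. The straight line from $(H,p)$ to $(\widetilde H,0)$ therefore fills the hole.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

Enlarge $A$ to a closed domain with smooth boundary near which the structure is still genuine. The components of its complement form a locally finite family with disjoint closures. So we may treat them separately and assume that $M\setminus A$ is connected.

Embed a ball neighbourhood of an overtwisted disc into $M\setminus A$ so that the two almost contact structures agree at one point. They are then homotopic over the ball. Extend this homotopy to $M$ relative to $A$, and apply Theorem~\ref{thm:param} with $q=0$. \qed

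\subsection{Proof of Theorem \ref{thm:main}}

Theorem~\ref{thm:param}, taken for all $q$, gives the weak homotopy equivalence. The argument just given shows surjectivity on $\pi_0$.

For injectivity, let $\zeta_r$, $r\in[0,1]$, be a path in $\cont(M;A,\xi_0)$ whose ends are contact and have overtwisted discs $D_0,D_1\subset M\setminus A$. After moving $\zeta_1$ by a smooth isotopy supported in $M\setminus A$, we may assume that the discs are disjoint. Replace $\zeta_r(x)$ by $\zeta_{\nu(r,x)}(x)$, where $\nu(0,\cdot)=0$, $\nu(1,\cdot)=1$, and
\[
\nu=0\ \text{ near $D_0$ for $r\le\tfrac12$},\qquad \nu=1\ \text{ near $D_1$ for $r\ge\tfrac12$}.
\]
By Theorem~\ref{thm:exist}, applied relative to $A\cup D_0\cup D_1$, we can make $\zeta_{1/2}$ genuine. Now apply Theorem~\ref{thm:param} with $q=1$ to each half of the path. \qed

\section{Stretching the disc}\label{sec:stretch}

We first prove Proposition~\ref{prop:deep} when the disc is small compared with a collar that is already given.

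\begin{lemma}\label{lem:stretch}
There is $\eps_0>0$, depending only on $n$, with the following property. Let $X$ be a connected contact manifold with a disc $D=D_K$ in its interior, where $K$ is special. Let $0<a\le\eps_0$ and $\|F\|_{C^1(B)}\le\eps_0$. Suppose that the slab
\[
\{(y,t)\in B,\ F-a\le v\le F\}
\]
is contact embedded in $X\setminus D$, with the graph of $F$ going into $\p X$. If $K<a/8$, then every $h\le F$ with $\supp(F-h)\subset\Int C$ is attainable.
\end{lemma}

We will use the \emph{exterior} of the disc. Put $Y=\{z<z_0\}\subset\R^{2n-1}$, and regard $\Delta$ as a closed subset of $Y$. Let $\E=\E(\Delta,K)$ consist of
\begin{itemize}
\item the points of $\Wp$ with $y\in Y\setminus\Delta$, and
\item the points of $\Wc$ with $y\in\Delta$ and $v>K(y)$.
\end{itemize}
Since $K>0$ on $\p'\Delta$, points with $v\le0$ lie over the complement of $\Delta$ or over its interior. So $\E$ is a Hausdorff contact manifold. Its part near $D$ is identified with one side of $D$ in $X$. A compactly supported contactomorphism $\Theta$ of $Y$ lifts to a contactomorphism
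\[
\widehat\Theta:\E(\Delta,K)\to\E(\Theta(\Delta),\Theta_*K).
\]

\begin{proof}[Proof of Lemma \ref{lem:stretch}]
The involution $(z,\varphi_i,t)\mapsto(-z,-\varphi_i,-t)$ preserves $B$, $C$ and $v$, and changes the sign of $\lambda+v\,dt$. We may therefore assume that the co-orientations of the contact structure on the slab and near $D$ agree along some path in $X$. Put $\kappa=a/8$, fix $L>\max(F-h)$, and let $y_0$ be the point $u=0$, $z=-3$.

\emph{Step 1: a polydisc in the slab.} Let $\vartheta_t$ be the flow of the contact Hamiltonian $-F(\cdot,t)$, starting at $t=0$, and write $\vartheta_t^*\lambda=c_t\lambda$. Put $y'=y-y_0+\kappa t\,\p_z$ and
\[
\Phi(y,v,t)=\big(\vartheta_t(y'),\ F(\vartheta_t(y'),t)+c_t(y')(v-\kappa),\ t\big)
\]
for $|y-y_0|\le5$, $|t|\le\frac15$. Then $\Phi^*(\lambda+v\,dt)=c_t(\lambda+v\,dt)$, and $\Phi$ takes $\{v=\kappa\}$ to the graph of $F$. If $\eps_0$ is small, $\vartheta_t(y')$ is uniformly close to $y-y_0$ and $\frac12\le c_t\le2$. Thus $\Phi$ maps $\{-3\kappa\le v\le\kappa\}$ into the slab. Moreover, the part of $\{F-L\le v\le F\}$ over $C$ is contained in $\Phi(R)$, where
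\[
R=\{|y-y_0|\le\tfrac12,\ |t|\le\tfrac1{10},\ \kappa-2L\le v\le\kappa\}\subset\Wc .
\]

The disc $\{v\le\kappa\}\subset\R^2$ has area $\kappa$ for $dv\wedge dt$. The rectangle $\{|t|<\frac15,\ -3\kappa<v\le\kappa\}$ has area $8\kappa/5$. By Moser's argument there is an area-preserving embedding $\iota$ of the disc into the rectangle which, in the coordinates $(v,t)$, is the identity near the arc $\{v=\kappa,\ |t|\le\frac1{10}\}$. Write $\iota^*(v\,dt)=v\,dt+dG$, with $G=0$ near the arc. Choosing $\iota$ once for $\kappa=1$ and rescaling $v$, we have $G=O(\kappa)$.

The map $(y,w)\mapsto(y-G(w)\p_z,\iota(w))$ preserves $\lambda+v\,dt$. For small $\eps_0$, its composition with $\Phi$ is a contact embedding $e$ of
\[
P=\{u\le2,\ -7\le z\le-2,\ v\le\kappa\}\subset\Wp
\]
into the slab. This fixes $\eps_0$. The embedding $e$ agrees with $\Phi$ near the top $R\cap\{v=\kappa\}$ of $R$. \emph{It now suffices to find a contact embedding $R\to X\setminus D$ that agrees with $e$ near the top of $R$.}

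\emph{Step 2: a tube from $P$ to the cap.} Regard $P$ as a subset of $\E$. Join the centre of its face $\{z=-2\}$ to the centre of the cap of $D$ by an embedded transverse arc in $X$. Choose the arc to continue the $z$-axis at both ends and otherwise to avoid $e(P)\cup D$. This is possible by our assumption on co-orientations. By the neighbourhood theorem, $e$ and the given embedding near $D$ extend over a neighbourhood of the segment $[-2,-1]$ of the $z$-axis. Call the resulting embedding $e$ again.

We widen this neighbourhood. Let $g(z)\ge0$ be supported in $(-2,-1)$, with $\int g\in\Z$. Put $\rho=u+v$ and define
\[
\Psi:\quad (u_i,v)\mapsto\frac{(u_i,v)}{1+g\rho},\qquad (\varphi_i,t)\mapsto\Big(\varphi_i-\int_{-2}^z g,\ t-\int_{-2}^z g\Big),\qquad z\mapsto z .
\]
This is an embedding, it is the identity outside $\{-2<z<-1\}$, and it multiplies $\lambda+v\,dt$ by $(1+g\rho)^{-1}$. By (iii) it maps each section $Z\times z$ into its own subset $\{g\rho<1\}$.

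The map $e$ is already defined on $Z\times z$ for $z$ near $-1$, and also for $z$ near $-2$ because $K<\kappa$. Take $g$ very large for the remaining $z$, and replace $e$ by $e\circ\Psi$. Then $e$ embeds into $X\setminus D$ the part of $\E\cap\{v\le\kappa\}$ near
\[
P\ \cup\ \big(Z\times[-2,-1]\big)\ \cup\ D .
\]

\emph{Step 3: stretching.} Choose $z_1\in(-1,z_0)$ with $K=k(u)$ for $z\ge z_1$. Choose a diffeomorphism $\chi$ of $\R$ with $\chi'\ge1$, equal to $z-5$ for $z\le z_1$ and to $z$ near $z_0$. For $\sigma\in[0,1]$ put $\chi_\sigma(z)=(1-\sigma)z+\sigma\chi(z)$, and define on $\Delta$
\[
\Theta_\sigma(u_i,\varphi_i,z)=\big(c\,u_i,\ \varphi_i+z-\chi_\sigma(z),\ \chi_\sigma(z)\big),\qquad
c=\frac{\chi_\sigma'}{1+(\chi'_\sigma-1)u}\ge1 .
\]
Substitution gives $\Theta_\sigma^*\lambda=c\lambda$. Also $\Theta_0=\mathrm{id}$, and $\Theta_\sigma$ maps $\Delta$ onto
\[
\Delta_\sigma=\{u\le1,\ -1-5\sigma\le z<z_0\}.
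\]
Put $K_\sigma=(\Theta_\sigma)_*K$ and $\bar K(u,z)=K(\min(u,1),\max(z,-1))$. We claim that
\begin{equation}\label{eq:below}
K_\sigma\le\bar K\quad\text{on }\Delta_\sigma .
\end{equation}
On the image of $\{z\le z_1\}$ we have $K_\sigma(u,z)=K(u,z+5\sigma)$, so the claim follows from (i). On the rest of $\Delta_\sigma$ we have $K_\sigma=c\,k(u/c)\le k(u)\le\bar K$, by (ii) and (i). Here $u$ is the coordinate of the image point, in terms of which $c=\chi_\sigma'-(\chi_\sigma'-1)u$.

The interval $[-\frac72,-\frac52]$ lies in $\chi((z_1,z_0))$. We choose $\chi$ with very large derivative on its preimage. For $\sigma=1$ the factor $c$ is then very large over the ball $|y-y_0|\le\frac12$. Since $k(0)<0$, we can thus arrange that
\begin{equation}\label{eq:deep}
K_1<\kappa-2L\quad\text{for }|y-y_0|\le\tfrac12 .
\end{equation}

\emph{Step 4: isotopy extension.} The isotopy $\Theta_\sigma$ is stationary near $z=z_0$, so it extends to a compactly supported contact isotopy of $Y$. Put $\E_\sigma=\E(\Delta_\sigma,K_\sigma)$.

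For small $\delta>0$ let $\Delta^+=\{u\le1+\delta,\ -7\le z<z_0\}$. Let $K^+$ equal $\kappa$ for $z\le-2$ and $\bar K+\delta$ for $z\ge-2+\delta$, with linear interpolation in between. By Step 2, the closed set
\[
\Omega=\{y\in\Delta^+,\ v\le K^+(y)\}\subset\E
\]
lies in the domain of $e$ if $\delta$ is small. Let $S$ be its frontier in $\E$. Over $\Delta_\sigma$ the set $S$ is the graph of $K^+$, and $K^+>K_\sigma$ by \eqref{eq:below}. Outside $\Int\Delta$ we have $K^+>0$. Hence a neighbourhood of $S$ in $\E$ is also an open subset of every $\E_\sigma$, with the same coordinates.

The maps $\widehat\Theta_\sigma^{-1}:\E_\sigma\to\E$ therefore restrict to a contact isotopy of $\Op S$ in $\E$. It starts at the inclusion and is stationary outside a compact subset of $S$. Cutting off its Hamiltonian, we obtain a compactly supported contact isotopy $\psi_\sigma$ of $\E$ with $\psi_\sigma=\widehat\Theta_\sigma^{-1}$ near $S$. Then
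\[
\Xi=\psi_1^{-1}\circ\widehat\Theta_1^{-1}:\E_1\to\E
\]
is a contactomorphism equal to the identity near $S$.

By \eqref{eq:deep} we have $R\subset\E_1$. The top of $R$ lies in $S$. The rest of $R$ is connected and disjoint from $S$, and near the top it lies in $\Omega$. So $\Xi(R)\subset\Omega$, and $e\circ\Xi$ is the required embedding of $R$.
\end{proof}

\section{Arbitrarily small discs}\label{sec:small}

In this section we fix $\eps_\ot$ and remove the restriction on the size of the disc in Lemma~\ref{lem:stretch}.

The product of the Heisenberg group and $S^1$ acts simply transitively on $\R^{2n-1}\times S^1$, preserving $\lambda$ and $dt$. Fix compactly supported functions $\rho_\pm:\R^{2n-1}\times S^1\to[0,1]$ such that $\rho_+=1$ on $B$, $\supp\rho_-\subset\Int C$, and $\rho_-=1$ on a non-empty open set $C'$. Fix a lattice $\Gamma$ in this group so fine that the translates of $C'$ cover. Let $m$ be the largest number of translates of $\supp\rho_+$ through one point, and put
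\[
\rho=\rho_+-(m+1)\rho_- .
\]
Only finitely many translates of $\supp\rho$ meet $B$. So we can choose $a\in(0,\eps_0]$ such that
\begin{equation}\label{eq:a}
a\,\Big\|\tfrac12+\rho_++\sum_{g\in\Lambda}\rho\circ g^{-1}\Big\|_{C^1(B)}\le\eps_0
\quad\text{for all finite }\Lambda\subset\Gamma .
\end{equation}
We define $\eps_\ot=a/8$.

\begin{proposition}\label{prop:small}
Let $X$ be a connected contact manifold with an overtwisted disc $D$ in its interior. For every $\delta>0$, the manifold $\Int X\setminus D$ contains a disc $D_{K'}$ with $K'$ special and $K'<\delta$.
\end{proposition}

\begin{proof}
Let $b:[-1,1]\to[0,1]$ be a smooth even function, equal to $1$ near $0$ and to $0$ near $\pm1$, and non-decreasing on $[-1,0]$. Put
\[
K(u,z)=(m+2)a-(m+\tfrac52)a\,(1-u)\,b(z).
\]
This function is special, with $z_0=0$, and $K\ge-a/2$. For $r>0$ let $K^r=K(u/r,z/r)$ on $\Delta^r=\{u\le r,\ |z|\le r\}$. A dilation identifies the disc defined by $K^r$ over $\Delta^r\cap\{z\le0\}$ with $D_{K/r}$. It suffices to embed this disc for large $r$.

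The set $N=\{K^r\le(m+1)a\}$ is compact in $\Int\Delta^r$. Choose a smooth function $f\ge K^r$ on $\Delta^r$, with $f>(m+1)a$ everywhere and $f=K^r$ near $\p\Delta^r$. Embed the ball $\{y\in\Delta^r,\ v\le f\}\subset\Wp$ into a Darboux chart of $X\setminus D$. Its boundary without the open face $\{z=r\}$ is a disc, which we call the \emph{cup}. Remove the cup from $X$, and attach the graph of $f$ over $\Int\Delta^r\times S^1$ again, as a boundary of its lower side. The resulting manifold $X'$ is connected and contains $D$. We show that $K^r$ is attainable in $X'$.

Let $g_1,\dots,g_\ell$ be the elements of $\Gamma$ for which $g(C')$ meets $N\times S^1$, and let $E=\bigcup g_i(\supp\rho_+)$. After dilation by $1/r$, the $y$-diameters of the sets $g_i(\supp\rho_+)$ tend uniformly to zero as $r\to\infty$. So $E\subset\Int\Delta^r\times S^1$ for large $r$. Let $\mu$ be a cut-off function equal to $1$ on $E$ and to $0$ near $\p\Delta^r\times S^1$, and define
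\[
h_0=\mu\,\tfrac a2+(1-\mu)K^r,\qquad h_i=h_{i-1}+a\,\rho\circ g_i^{-1}.
\]
The function $h_0$ is positive, so it is attainable within the Darboux chart.

Suppose that $h_{i-1}$ is attainable, and put $F=h_{i-1}+a\,\rho_+\circ g_i^{-1}$. On $E$ we have $F\le(m+\frac12)a<f$, so $F$ is attainable by (A1). The slab $\{F-a\le v\le F\}$ over $g_i(B)$ lies above the graph of $h_{i-1}$, so it is embedded in $X'_F\setminus D$. By \eqref{eq:a}, Lemma~\ref{lem:stretch} applies in the coordinates translated by $g_i$. Together with (A2), it shows that $h_i=F-(m+1)a\,\rho_-\circ g_i^{-1}$ is attainable.

Finally, $h_\ell\le K^r$. Indeed:
\begin{itemize}
\item on $N\times S^1$ we have $h_\ell\le\frac a2+ma-(m+1)a=-\frac a2$;
\item on the rest of $E$ we have $h_\ell\le(m+\frac12)a<K^r$;
\item outside $E$ we have $h_\ell=h_0\le K^r$.
\end{itemize}
So $K^r$ is attainable by (A1). Its embedded graph coincides with the cup near $\p\Delta^r$ and is otherwise disjoint from the wall of the cup. Over $\{z\le0\}$, this graph and this wall form the required disc.
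\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deep}]
Let $D$ be the overtwisted disc. For some $a'\in(0,\eps_0]$ the slab $\{F-a'\le v\le F\}$ over $B$ is embedded in $X\setminus D$, with connected complement in $X$. Proposition~\ref{prop:small}, applied to this complement, gives a disc $D_{K'}$ disjoint from $D$ and the slab, with $K'<a'/8$. Apply Lemma~\ref{lem:stretch} to $X\setminus D$ and $D_{K'}$.
\end{proof}

\section{Embeddings of balls}\label{sec:balls}

\begin{lemma}\label{lem:cyl}
Let $X$ be a connected contact manifold with an overtwisted disc $D$ in its interior, and let $\Sigma$ be a compact component of $\p X$. Let $\zeta$ be a contact structure on $\Sigma\times[0,1]$ whose germ along $\Sigma\times1$ is identified with that of $X$ along $\Sigma$. Then the identification extends to a contact embedding $\Sigma\times[0,1]\to X\setminus D$.
\end{lemma}

\begin{proof}
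Let $v$ be the last coordinate, and let $v_0<1$ be the infimum of the attainable constants in $[0,1]$. It suffices to show that $v_0-\delta$ is attainable for small $\delta>0$.

Contact vector fields correspond to sections of the quotient of the tangent bundle by $\zeta$. Let $V$ be one that is compactly supported in $\{v<1\}$ and congruent to $-\p_v$ modulo $\zeta$ near $\Sigma\times v_0$. Then $dv(V)=-1$ wherever $\zeta$ is tangent to $\Sigma\times v_0$. Let $U_0\subset\Sigma$ be the open set where $dv(V)<-\frac34$ along this slice.

The time $4\delta$ flow of $V$ takes the graph of the attainable constant $v_0+\delta$ to the graph of a function
\[
h_0=v_0+\delta+4\delta\,dv(V)+O(\delta^2).
\]
Composing the embedding with the inverse of this flow shows that $h_0$ is attainable. For small $\delta$ we have $h_0<v_0-\delta$ on $U_0$.

Along the compact set $\Sigma\setminus U_0$, the slice is transverse to $\zeta$. Choose finitely many box charts for the slice, with the lower side corresponding to negative values. Choose also functions $\rho_i\ge0$ on $\Sigma$, supported in the respective copies of $\Int C$, with $\sum\rho_i\ge1$ outside $U_0$. Put
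\[
h_i=h_0-b\,\delta\,(\rho_1+\dots+\rho_i),
\]
with the constant $b$ so large that the last of these functions is at most $v_0-\delta$.

All the $h_i$ tend to $v_0$ in $C^1$ as $\delta\to0$. In the $i$-th chart, the graphs of $h_{i-1}$ and $h_i$ are thus graphs of $C^1$-small functions that differ only over a compact subset of $\Int C$. By Proposition~\ref{prop:deep} and (A2), the $h_i$ are attainable one after another. Now use (A1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
(a) Let $X$ be a smooth closed ball neighbourhood of an overtwisted disc $D$, and let $\BB\subset\Int X$ be a Darboux ball. The complement $X\setminus\Int\BB$ is a cylinder. By Lemma~\ref{lem:cyl} it has a contact embedding $e$ into $X\setminus D$ that is the identity near $\p X$. By uniqueness of collars, $e$ extends to a diffeomorphism of $X$. The pull-back by $e$ of the contact structure is standard near $\p\BB$ and has the overtwisted disc $e^{-1}(D)$ inside $\BB$.

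(b) Remove the interior of a Darboux ball from $U\setminus D$ and from the given ball. What remains of the given ball is a cylinder. By Lemma~\ref{lem:cyl} it embeds into $U\setminus(D\cup\Int\BB)$, extending the identification near $\p\BB$. Put the Darboux ball back.
\end{proof}

\section{Reduction to holes}\label{sec:holes}

We use Gromov's theorem in the following relative form; see \cite{Gro69,Gro86} and \cite[\S\S7.2, 10.3]{EM}.

\begin{theorem}[Gromov]\label{thm:gromov}
Let $W$ be a $(2n+1)$-manifold and $A\subset W$ a closed set. Suppose that every point of $W\setminus A$ is the origin of a proper path $[0,\infty)\to W$ that avoids $A$. Consider a family of almost contact pairs $(\alpha,\omega)$, parametrized by a ball, that is holonomic near $A$ and for parameters near the boundary. Then it is homotopic, relative to $A$ and to the boundary of the parameter ball, to a holonomic family.
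\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:holes}]
We omit $\tau$ from the notation where possible.

\emph{Step 1: the defect has the form $ds\wedge\gamma$.} Choose a cube $Q=\Sigma\times[0,1]\subset M\setminus A$, with last coordinate $s$. Apply Theorem~\ref{thm:gromov} to the complement of its centre, and cut off the homotopy near the centre. The family is now holonomic outside a compact subset of $\Int Q$.

Next, for small $\eps>0$, translate the restrictions to $\Op\Sigma\times(s-\eps,s+\eps)$ to $\Op\Sigma\times(-\eps,\eps)$. We obtain a family parametrized by $(\tau,s)\in T\times[0,1]$. It is holonomic near $\p\Sigma\times(-\eps,\eps)$ and near the boundary of the parameter space. Deform it by Theorem~\ref{thm:gromov}. Evaluate the member with parameter $s$ at the point $(x,0)$, and regard the result as a pair at $(x,s)$. This defines a homotopy on $Q$, relative to $\p Q$ and $\p T$. At its end $\omega$ and $d\alpha$ agree on every slice $\Sigma\times s$, so
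\[
\omega=d\alpha+ds\wedge\gamma,\qquad \supp\gamma\subset\Int(Q\times T).
\]

Let $\beta_s$ be the restriction of $\alpha$ to $\Sigma\times s$. Where $\beta_s=0$, the form $\alpha$ is a multiple of $ds$, so $\alpha\wedge d\alpha^n=\alpha\wedge\omega^n$. Since $\alpha\wedge\omega^n$ is affine in $\gamma$, a linear homotopy cuts $\gamma$ off near these points. Where $\beta_s\neq0$, the space $\ker\beta_s$ is a hyperplane in the symplectic space $\ker\alpha$. Hence $\beta_s\wedge d\beta_s^{n-1}\ne0$ on $\supp\gamma$.

\emph{Step 2: separating the defect.} Apply Lemma~\ref{lem:box}(a) at the points of $\supp\gamma$. We obtain a finite cover of $\supp\gamma$ by the interiors of compact products $\Sigma_i\times I'_i\times T_i\subset\Int(Q\times T)$, with $T_i$ a ball, which have the following property. For $(s,\tau)\in I_i'\times T_i$, every form close to $\beta^\tau_s$ has a chart $B\to\Int\Sigma$ as in that lemma, in which $\Sigma_i$ lies in $\frac12C$. Using a partition of unity, write $\gamma=\sum\gamma_i$.

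Choose pairwise disjoint closed intervals $J_i\subset\R/\Z$. Choose functions $a_i:\R/\Z\to\R$ such that $1-a_i'$ is supported in $\Int J_i$. Put
\[
\alpha_N=\alpha+\frac1N\sum a_i(Ns)\,\gamma_i,\qquad
\omega_N=d\alpha_N+\sum\big(1-a_i'(Ns)\big)\,ds\wedge\gamma_i .
\]
Then $(\alpha_N,\omega_N)=(\alpha,\omega)+O(1/N)$. For large $N$ the straight line between these pairs consists of almost contact pairs, and it is constant outside $\supp\gamma$. The new pair is holonomic except at points of $\supp\gamma_i$ with $Ns\in\Int J_i$, for some $i$.

\emph{Step 3: coordinates.} Let $[s',s'']$ be a component of $\{Ns\in J_i\}$ whose slab meets $\supp\gamma_i$. These intervals, taken for all $i$, are pairwise disjoint. We show that each of them gives a hole over $T_i$.

The restrictions of $\alpha_N$ to the slices are $C^\infty$-close to those of $\alpha$. So we have charts $B\to\Sigma\times s'$, smooth in $\tau\in T_i$. Extend them by Lemma~\ref{lem:box}(b) across $[s',s'']$ and slightly below $s'$. The forms $\alpha_N$ are bounded in $C^1$, so the vector field in that lemma is bounded independently of $N$. Its flow moves points by $O(1/N)$. For large $N$, the support of the defect in this slab therefore stays over $\Int C$.

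After division by the conformal factor, the structure is represented by
\[
\alpha'=\lambda+H\,dt,\qquad \omega'=d\alpha'+ds\wedge\gamma',\qquad H|_{s=s'}=0,
\]
where $\gamma'$ is supported in the interior of $T_i\times C\times[s',s'']$. Define $p$ by
\[
\alpha'\wedge(d\alpha')^{n-1}\wedge ds\wedge\gamma'=p\,\lambda\wedge d\lambda^{n-1}\wedge ds\wedge dt .
\]
Deforming $\gamma'$ linearly to $p\,dt$ does not change $\alpha'\wedge(\omega')^n$. The function $\p_sH+p$ has no zeros, and we make it positive by changing the sign of $t$ if necessary. The structure is now $\eta(H,p)$.

Near $s'$ we have $p=0$ and $\p_sH>0$. Reparametrize the $s$-lines, using $H$ as the new coordinate near $s'$ and an affine function of $s$ near the support of $p$. This gives a hole in the sense of Section~\ref{sec:proof}, with $s_j=s'$.
\end{proof}

\section{Discussion}

The constant $\eps_\ot$ is determined by the elementary estimates in Step~1 of Lemma~\ref{lem:stretch} and by inequality \eqref{eq:a}. Only an upper bound on $K$ is needed. How negative $K$ becomes, and on how large a set, plays no role.

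The resulting class of manifolds does not depend on the choice of disc. By Proposition~\ref{prop:ball}(b), every neighbourhood of one overtwisted disc contains all the others. In \cite{BEM} this is a consequence of the classification, whereas here it comes before it. We have not discussed the applications of Theorem~\ref{thm:main} to foliations and to isocontact embeddings, for which we refer to \cite{BEM}.

\end{document}
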